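\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}

\title[A short proof of the $(1+\varepsilon)^n$ approximation for the permanent]
{A short proof of the deterministic $(1+\varepsilon)^n$ approximation for the permanent}
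\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Jain proved that, for each fixed $\varepsilon$, the permanent of a
nonnegative $n\times n$ matrix can be approximated within a factor
$(1+\varepsilon)^n$ in deterministic strongly polynomial time. We give a short
proof of this theorem, which also lowers the number of operations to
$n^{O(\varepsilon^{-1}\log(2/\varepsilon))}$.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of a matrix $A\in\R_{\ge0}^{n\times n}$,
\[
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n A_{i,\sigma(i)},
\]
is the weighted count of the perfect matchings between its rows and its columns.

Exact evaluation is $\#\mathrm P$-hard by a theorem of Valiant~\cite{Valiant},
while randomness allows a fully polynomial approximation scheme, due to Jerrum,
Sinclair, and Vigoda~\cite{JSV}. Deterministic polynomial-time algorithms are so
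far much less accurate. The factor $e^n$ of Linial, Samorodnitsky, and
Wigderson~\cite{LSW} was lowered to $2^n$ by Gurvits and
Samorodnitsky~\cite{GS}, to $2^{n/2}$ by Anari and Rezaei~\cite{AR}, and to
$c^n$ with $c<\sqrt2$ by Anari~\cite{Anari} and by Narang and
Perkins~\cite{NP}. Dong and Jain~\cite{DJ}, and independently Kudria, Luo, and
Majid~\cite{KLM}, then reached $c^n$ for every $c>1$.

We give a short proof of the strongly polynomial form of this result,
\cite[Theorem~1.1]{DJ}, with a smaller exponent in the running time.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon\le1$. There is a deterministic strongly polynomial algorithm
whose output $Q$ on input $A\in\R_{\ge0}^{n\times n}$ satisfies
\[
 \per A\le Q\le(1+\varepsilon)^n\per A.
\]
It performs $n^{O(\varepsilon^{-1}\log(2/\varepsilon))}$ arithmetic operations
and comparisons.
\end{theorem}

\begin{remark}
The exponent proved in~\cite{DJ} is
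$O(\varepsilon^{-2}\log^3(2/\varepsilon))$, and a refinement to
$O(\varepsilon^{-1}\log^2(2/\varepsilon))$ is indicated there. Our proof is
self-contained apart from two standard preprocessing steps that are also used
in~\cite{DJ}: a test for a perfect matching, and the scaling from~\cite{LSW}
quoted in Section~\ref{sec:scale}.
\end{remark}

\subsection{Computational model}

As in~\cite{LSW,DJ}, each of the four arithmetic operations on real numbers, and
each comparison, counts as one step. Strong polynomiality means that the number
of steps is bounded by a polynomial in $n$ and that, for rational input, every
intermediate number has bit length polynomial in the length of the input. Both
polynomials may depend on $\varepsilon$. Logarithms and exponentials occur only
in the analysis.

\subsection{Related work}

Gamarnik and Katz~\cite{GK} approximated the permanent by a weighted sum over
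all matchings, obtaining a factor $(1+\varepsilon)^n$ in polynomial time for
bounded-degree expanders. They evaluated this sum by the correlation-decay
method of Bayati, Gamarnik, Katz, Nair, and Tetali~\cite{BGKNT}, which truncates
the vertex-deletion recursion for matchings~\cite{HL,Godsil}.
Lemma~\ref{lem:decay} is a weighted version of that method. Its square-root
rate of decay goes back to~\cite{BGKNT}; see also~\cite{SSSY}.

Gurvits~\cite{Gurvits} proved the van der Waerden bound by differentiating the
polynomial $\prod_i(Ay)_i$ in one variable at a time, using at each step that
the resulting univariate polynomial has real zeros; see~\cite{LS} for an
exposition. Gurvits and Leake~\cite{GL} extended this approach to general
stability-preserving operators and applied it to lower bounds on the number of
matchings. Section~\ref{sec:bound} follows Gurvits's induction, with a different
operator and a different univariate inequality.

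\medskip

\paragraph{\bf The two earlier proofs}
Both~\cite{DJ} and~\cite{KLM} use convex optimization to choose edge weights for
which the sum over all matchings is close to the permanent and the total weight
at each vertex is bounded. We keep this plan. Both papers show that such weights
exist by combining optimality conditions with a correlation inequality of
Heilmann and Lieb~\cite{HL} and integrating over a parameter. To find the
weights, Dong and Jain build a convex polynomial surrogate by complex
interpolation and minimize it subject to degree constraints. Kudria, Luo, and
Majid run a projected subgradient method on the edge weights, with an assignment
problem in the objective and with derivatives estimated by correlation decay.
They obtain a factor $\exp(O(n(\log\log n)^2/\log n))$ in the bit model, which
we do not recover.

The new ingredient here is the function $F_A$ in~\eqref{eq:F}. Its accuracy
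follows from an inequality in one variable, and it can be estimated at every
point of its domain, so the minimization needs no constraints, projections, or
surrogate.

\subsection{Notation and conventions}

Except in the first line of Algorithm~\ref{alg:main}, we assume that
\[
 n\ge2,\qquad 0<\tau\le\tfrac14,\qquad \delta=\tau^2.
\]
We will take $\tau$ of order $\varepsilon$. A matrix or vector is
\emph{positive} if all its entries are. Logarithms have base $e$. Logarithms,
floors, and inequalities are applied to vectors and matrices entry by entry.
We write $\partial_j=\partial/\partial y_j$ and $[k]=\{1,\dots,k\}$, with
$[0]=\varnothing$, and we abbreviate $I\setminus\{i\}$ to $I-i$.

For $I,J\subseteq[n]$, let $\cM(I,J)$ be the set of all matchings, of any size,
between the rows in $I$ and the columns in $J$. For a matrix $X$ and a matching
$M$, put $X^M=\prod_{ij\in M}X_{ij}$.

\subsection{Proof overview}

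Let $Z(X)$ be the sum over all matchings in which an edge $ij$ has weight
$X_{ij}$ and an uncovered row has weight $\delta$ times its row sum. We estimate
$\per A$ by minimizing
\[
 F_A(y)=\frac{Z(A\diag(y))}{y_1\cdots y_n}
\]
over positive vectors $y$. Each value of $F_A$ is an upper bound on $\per A$.

\medskip

\paragraph{\bf Existence of a good $y$}
For $p(y)=\prod_i(Ay)_i$, we have
\[
 \per A=\partial_1\cdots\partial_n\,p,
 \qquad
 F_A(y)=\Bigl(\frac{\delta}{y_1}+\partial_1\Bigr)\cdots
        \Bigl(\frac{\delta}{y_n}+\partial_n\Bigr)p.
\]
In Section~\ref{sec:bound} we exchange these operators one at a time. With a
suitable choice of $y_j$, the $j$th exchange costs a factor of at most
$e^{2\tau}$.

\medskip

\paragraph{\bf Finding a good $y$}
Since $Z$ is linear in each row, we may always normalize the row sums to one.
This is enough for correlation decay, whatever the column sums are. In
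Section~\ref{sec:approx} we obtain estimates for $F_A$ and for the gradient of
$\log F_A$ as a function of $\log y$. The error in the gradient costs only
$4\tau n$ in the tangent inequality, regardless of the distance to the
minimizer. Ordinary gradient descent then finishes the proof in
Section~\ref{sec:algorithm}.

\section{An upper bound for the permanent}\label{sec:bound}

For a positive $n\times n$ matrix $X$ and $I,J\subseteq[n]$, define
\begin{equation}\label{eq:Z}
 Z_{I,J}(X)=\sum_{M\in\cM(I,J)}X^M
 \prod_{\substack{i\in I\\ i\text{ not covered by }M}}
 \Bigl(\delta\sum_{j=1}^nX_{ij}\Bigr),
 \qquad Z(X)=Z_{[n],[n]}(X).
\end{equation}
The row sums in~\eqref{eq:Z} run over all $n$ columns. Thus $Z$ is a polynomial
with nonnegative coefficients, and it is a linear form in each row of $X$. For a
positive matrix $A$ and a positive vector $y$, let
\begin{equation}\label{eq:F}
 F_A(y)=\frac{Z(A\diag(y))}{y_1\cdots y_n}.
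\end{equation}

\begin{theorem}\label{thm:bound}
Let $A$ be a positive matrix. Then $F_A(y)\ge\per A$ for every positive $y$, and
$F_A(y)\le e^{2\tau n}\per A$ for some positive $y$.
\end{theorem}

The first assertion holds because the perfect matchings contribute
$y_1\cdots y_n\per A$ to $Z(A\diag(y))$. We turn to the second.

\subsection{A product of linear forms}

Let $p(y)=\prod_{i=1}^n(Ay)_i$. For $J\subseteq[n]$, the product rule shows that
$\bigl(\prod_{j\in J}\partial_j\bigr)p$ is the sum of
$A^M\prod_{i\text{ not covered by }M}(Ay)_i$ over the matchings $M$ that cover
exactly the columns in $J$. Each such matching leaves $n-|J|$ rows uncovered.
Taking $J=[n]$ gives the first identity below. Multiplying by
$\delta^{n-|J|}\prod_{j\in J}y_j$ and summing over $J$ gives the second:
\begin{equation}\label{eq:operators}
 \partial_1\cdots\partial_n\,p=\per A,
 \qquad
 \prod_{j=1}^n(\delta+y_j\partial_j)\,p=Z(A\diag(y)).
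\end{equation}

Call a homogeneous polynomial $q(y_1,\dots,y_n)$ of degree $d\ge1$
\emph{admissible} if every monomial of degree $d$ has a positive coefficient in
$q$, and $q(y)\ne0$ whenever all the $y_j$ have positive real part. Since $A$ is
positive, $p$ is admissible. The next lemma is the usual Gauss--Lucas argument
for stable polynomials.

\begin{lemma}\label{lem:stable}
Let $q$ be admissible of degree $d$, and let $j\in[n]$.
\begin{enumerate}[(a)]
\item The polynomial $(\delta+y_j\partial_j)q$ is admissible. So is
$\partial_jq$, if $d\ge2$.
\item If the variables other than $y_j$ are given positive values, then the
resulting polynomial $h(z)$ in $z=y_j$ equals $h(0)\prod_{r=1}^d(1+a_rz)$, with
$h(0)>0$ and all $a_r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition on the coefficients is immediate. Fix a point $y$ whose
coordinates have positive real part. As a polynomial in its $j$th variable, with
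the others fixed, $q$ has degree $d$, and its zeros $z_1,\dots,z_d$ have
nonpositive real part. For $c\ge0$, the number
\[
 \frac{c}{y_j}+\frac{\partial_jq(y)}{q(y)}
 =\frac{c}{y_j}+\sum_{r=1}^d\frac1{y_j-z_r}
\]
therefore has positive real part, and so is not zero. Take $c=\delta$ and $c=0$.

(b) Since $n\ge2$, the polynomial $h$ has degree $d$ and $h(0)>0$. If $z\ne0$
has argument $\alpha\in(-\pi,\pi)$, then rotating all $n$ coordinates through
the angle $-\alpha/2$ gives each of them positive real part. Hence $h(z)\ne0$ by
homogeneity. All zeros of $h$ are thus real and negative.
\end{proof}

\subsection{Choosing the coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $0\le k\le n$, let
\[
 P_k=\prod_{j\le k}(\delta+y_j\partial_j)\prod_{j>k}\partial_j\;p.
\]
By~\eqref{eq:operators}, $P_0=\per A$ and $P_n(y)=Z(A\diag(y))$. It suffices to
show, by induction on $k$, that some positive $y$ satisfies
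\begin{equation}\label{eq:induction}
 P_k(y)\le e^{2\tau k}\,y_1\cdots y_k\per A.
\end{equation}
For $k=0$, any $y$ will do. Let $k\ge1$, suppose that $y$
satisfies~\eqref{eq:induction} for $k-1$, and put
\[
 q=\prod_{j<k}(\delta+y_j\partial_j)\prod_{j>k}\partial_j\;p.
\]
By Lemma~\ref{lem:stable}(a), $q$ is admissible of degree $k$. Operators in
different variables commute, so $P_{k-1}=\partial_kq$ and
$P_k=(\delta+y_k\partial_k)q$.

Let $h(z)$ be the value of $q$ at $y$ with $y_k$ replaced by $z$. Write
$h(z)=h(0)\prod_r(1+a_rz)$ as in Lemma~\ref{lem:stable}(b), and set
$a=\sum_ra_r$, so that $h'(0)=ah(0)$. For $z>0$ we have $h(z)\le h(0)e^{az}$ and
$h'(z)\le ah(z)$. At $z=\tau/a$, where $\delta/z=\tau a$, this gives
\[
 \frac{\delta h(z)+zh'(z)}{z}
 \le(1+\tau)\,a\,h(0)\,e^{\tau}
 \le e^{2\tau}h'(0)
 \le e^{2\tau}h'(y_k)
 =e^{2\tau}P_{k-1}(y).
\]
The numerator on the left is the value of $P_k$ at $y$ with $y_k$ replaced by
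$z$. This new vector therefore satisfies~\eqref{eq:induction} for $k$.
\end{proof}

\section{A rational approximation to the bound}\label{sec:approx}

Fix a positive matrix $A$. Let $m$ be the least integer with
$(1-\tau)^m\le\tau^6$, so that $m=O(\tau^{-1}\log(1/\tau))$. The following
theorem supplies an approximate value and an approximate gradient at every
point.

\begin{theorem}\label{thm:oracle}
For every positive vector $y$, there are a number $\wh F(y)$ and a vector
$g(y)\in\R^n$ with the following properties.
\begin{enumerate}[(i)]
\item $F_A(y)\le\wh F(y)\le e^{\tau n}F_A(y)$.
\item The coordinates of $g(y)$ are at least $-1$ and sum to zero.
\item For every positive vector $y^*$,
\[
 \log F_A(y)-\log F_A(y^*)\le\langle g(y),\log y-\log y^*\rangle+4\tau n.
\]
\end{enumerate}
Both $\wh F(y)$ and $g(y)$ are given by explicit arithmetic formulas of size
$n^{O(m)}$ in $\tau$ and the entries of $A$ and $y$.
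\end{theorem}

\subsection{The deletion recursion}

Let $X$ be a positive matrix, and write $Z_{I,J}$ for $Z_{I,J}(X)$. Define
\[
 \varphi_j(I,J)=
 \begin{cases}
  \delta+Z_{I,J-j}/Z_{I,J},&j\in J,\\
  \delta,&j\notin J.
 \end{cases}
\]
Since $0<Z_{I,J-j}\le Z_{I,J}$, these numbers lie in $[\delta,1+\delta]$.
Sorting the matchings by the partner, if any, of a row $i\in I$ or of a column
$j\in J$ gives
\begin{align}
 Z_{I,J}&=Z_{I-i,J}\sum_{k=1}^nX_{ik}\,\varphi_k(I-i,J),\label{eq:row}\\
 Z_{I,J}&=Z_{I,J-j}+\sum_{i\in I}X_{ij}Z_{I-i,J-j}.\label{eq:column}
\end{align}
Divide~\eqref{eq:column} by $Z_{I,J-j}$ and apply~\eqref{eq:row} with $J-j$ in
place of $J$. For $j\in J$, we obtain
\begin{equation}\label{eq:recursion}
 \varphi_j(I,J)
 =\psi\Biggl(\sum_{i\in I}
   \frac{X_{ij}}{\sum_{k=1}^nX_{ik}\,\varphi_k(I-i,J-j)}\Biggr),
 \qquad\text{where}\quad \psi(u)=\delta+\frac1{1+u}.
\end{equation}

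The numbers $\varphi_j$ determine both $Z(X)$ and its logarithmic derivatives
\[
 \pi_{ij}=\frac{X_{ij}}{Z(X)}\,\frac{\partial Z}{\partial X_{ij}}(X).
\]
Indeed, $Z_{\varnothing,J}=1$, and neither $Z_{I-i,J}$ nor $\varphi_k(I-i,J)$
depends on row $i$ of $X$. Iterating and differentiating~\eqref{eq:row}
therefore give, respectively,
\begin{equation}\label{eq:Zpi}
 Z(X)=\prod_{i=1}^n\sum_{k=1}^nX_{ik}\,\varphi_k([i-1],[n]),
 \qquad
 \pi_{ij}=\frac{X_{ij}\,\varphi_j([n]-i,[n])}
               {\sum_{k=1}^nX_{ik}\,\varphi_k([n]-i,[n])}.
\end{equation}
In particular, if every row of $X$ sums to one, then
\begin{equation}\label{eq:apriori}
 \delta^n\le Z(X)\le(1+\delta)^n,
 \qquad
 \pi\le LX,
 \qquad\text{where}\quad L=1+1/\delta.
\end{equation}

\subsection{Truncating the recursion}

Set $\varphi^{(0)}_j(I,J)=1+\delta$. For $d\ge1$, set
$\varphi^{(d)}_j(I,J)=\delta$ if $j\notin J$. If $j\in J$, define
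$\varphi^{(d)}_j(I,J)$ by the right side of~\eqref{eq:recursion}, with
$\varphi^{(d-1)}$ in place of $\varphi$.

\begin{lemma}\label{lem:decay}
For all $d\ge0$ and all $I,J,j$,
\[
 \varphi_j(I,J)\le\varphi^{(d)}_j(I,J)\le e^{(1-\tau)^d/\delta}\,\varphi_j(I,J).
\]
\end{lemma}

\begin{proof}
The function $\psi$ is decreasing, and it is a contraction on the logarithmic
scale. To see this, let $u>0$ and $r=1/(1+u)$. Then
\[
 \left|\frac{d\log\psi(u)}{d\log u}\right|=\frac{r(1-r)}{\tau^2+r}\le1-\tau,
\]
because this inequality rearranges to $r(\tau-r)\le(1-\tau)\tau^2$, and
$r(\tau-r)\le\tau^2/4$.

We now use induction on $d$. The case $d=0$ follows from
$\delta\le\varphi_j\le1+\delta$ and $L\le e^{1/\delta}$. Let $d\ge1$. If
$j\notin J$ or $I=\varnothing$, then $\varphi^{(d)}_j(I,J)$ is exact. Otherwise,
let $u>0$ be the argument of $\psi$ in~\eqref{eq:recursion}, and let $\wh u$ be
the same expression formed from $\varphi^{(d-1)}$. With
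$E=(1-\tau)^{d-1}/\delta$, the induction hypothesis gives
$e^{-E}u\le\wh u\le u$. Hence $\psi(u)\le\psi(\wh u)\le e^{(1-\tau)E}\psi(u)$.
\end{proof}

\subsection{The approximation estimates}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\rho=Ay$ and $X_{ij}=A_{ij}y_j/\rho_i$. The rows of $X$ sum to one, and the
linearity of $Z$ in each row gives
\begin{equation}\label{eq:normalize}
 F_A(y)=Z(X)\,\frac{\rho_1\cdots\rho_n}{y_1\cdots y_n}.
\end{equation}
Define $\wh Z$ and $\wh\pi$ by the two formulas in~\eqref{eq:Zpi}, with
$\varphi^{(m)}$ in place of $\varphi$, and set
\[
 \wh F(y)=\wh Z\,\frac{\rho_1\cdots\rho_n}{y_1\cdots y_n},
 \qquad
 g_j(y)=\sum_{i=1}^n\wh\pi_{ij}-1.
\]
The recursion has depth $m$ and at most $n^2$ branches at each step, so these
formulas have size $n^{O(m)}$.

By Lemma~\ref{lem:decay} and the choice of $m$, we have
$\varphi\le\varphi^{(m)}\le e^{\tau^4}\varphi$. Thus
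$Z(X)\le\wh Z\le e^{\tau^4n}Z(X)$, which proves (i). The matrix $\wh\pi$ is
positive and its rows sum to one, which proves (ii). Moreover, each ratio
$\wh\pi_{ij}/\pi_{ij}$ lies between $e^{-\tau^4}$ and $e^{\tau^4}$, and hence
between $1-\eta$ and $1+\eta$, where $\eta=\tau^3$. By~\eqref{eq:apriori}, we
can therefore write
\begin{equation}\label{eq:split}
 \wh\pi=(1-\eta)\pi+\xi,
 \qquad 0\le\xi\le2\eta\pi\le2\eta LX.
\end{equation}

For (iii), form $\rho^*$ and $X^*$ from $y^*$ in the same way, and put
\[
 \Delta=\log\frac{Z(X)}{Z(X^*)},
 \qquad
 \ell_{ij}=\log\frac{X_{ij}}{X^*_{ij}}
          =\log\frac{y_j}{y_j^*}-\log\frac{\rho_i}{\rho_i^*}.
\]
Since $\wh\pi$ has row sums $1$ and column sums $g_j(y)+1$,
equation~\eqref{eq:normalize} yields the identity
\begin{equation}\label{eq:identity}
 \log F_A(y)-\log F_A(y^*)
 =\langle g(y),\log y-\log y^*\rangle+\Delta-\sum_{i,j}\wh\pi_{ij}\ell_{ij}.
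\end{equation}
The polynomial $Z$ has nonnegative coefficients, so $\log Z$ is a convex
function of the variables $\log X_{ij}$. Its gradient at $X$ is $\pi$, and hence
$\sum_{i,j}\pi_{ij}\ell_{ij}\ge\Delta$. Also, $\ell_{ij}\ge-X^*_{ij}/X_{ij}$,
so~\eqref{eq:split} gives
\[
 \sum_{i,j}\wh\pi_{ij}\ell_{ij}
 \ge(1-\eta)\Delta-2\eta L\sum_{i,j}X^*_{ij}
 =(1-\eta)\Delta-2\eta Ln.
\]
Finally, $\Delta\le n\log L\le Ln$ by~\eqref{eq:apriori}. Therefore
\[
 \Delta-\sum_{i,j}\wh\pi_{ij}\ell_{ij}\le3\eta Ln=3(\tau^3+\tau)n\le4\tau n,
\]
and (iii) follows from~\eqref{eq:identity}.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} first replaces $A$ by a positive matrix $C$ whose
entries lie in a controlled range. It then runs gradient descent on $\log F_C$,
using only vectors whose coordinates are integer powers of a fixed base $b$. The
parameters are
\begin{equation}\label{eq:parameters}
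 \tau=\frac1{\lceil20/\varepsilon\rceil},\qquad
 \gamma=\frac{\tau}{n^n},\qquad
 b=1+\frac\tau n,\qquad
 T=\frac{n^6}{\tau^4}.
\end{equation}

\begin{algorithm}[htbp]
\caption{Approximating the permanent by gradient descent}\label{alg:main}
\begin{algorithmic}[1]
\Require $A\in\R_{\ge0}^{n\times n}$ and $0<\varepsilon\le1$.
\Ensure The number $Q$ of Theorem~\ref{thm:main}.
\State If $n\le1$, \Return $\per A$. If the support of $A$ has no perfect
matching, \Return $0$.
\State Compute $S$ and $C$ as in Lemma~\ref{lem:scale}, and set
$s^1=0\in\R^n$.
\For{$t=1,\dots,T$}
 \State Set $y^t_j=b^{\lfloor s^t_j\rfloor}$ for each $j\in[n]$.
 \State Compute $\wh F(y^t)$ and $g^t=g(y^t)$ by Theorem~\ref{thm:oracle},
 applied to $C$.
 \State Set $s^{t+1}=s^t-g^t$.
\EndFor
\State \Return $Q=\min_t\wh F(y^t)/S$.
\end{algorithmic}
\end{algorithm}

\subsection{Scaling the input}\label{sec:scale}

We use the following preprocessing result of Linial, Samorodnitsky, and
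Wigderson~\cite[Section~3.1, Theorem~3.1, and the proof of Theorem~3.4]{LSW}.
Given a nonnegative matrix $A$ with $\per A>0$, one can find in strongly
polynomial time a permutation $\sigma$ and a diagonal matrix $Y$ with positive
diagonal such that, for each $i$, the entry $(AY)_{i\sigma(i)}$ is a largest
entry in row $i$ of $AY$. This is the multiplicative form of duality for the
assignment problem.

\begin{lemma}\label{lem:scale}
If $\per A>0$, then a number $S>0$ and a matrix $C\in[\gamma,1]^{n\times n}$
with
\[
 S\per A\le\per C\le(1+\tau)S\per A
\]
can be computed in strongly polynomial time.
\end{lemma}

\begin{proof}
Divide each row of $AY$ by its largest entry, and call the result $B$. Then
$\per B=S\per A$, where $S=\prod_iY_{ii}/\prod_i(AY)_{i\sigma(i)}$. The entries
of $B$ lie in $[0,1]$ and equal one along $\sigma$, so $\per B\ge1$. Let
$C_{ij}=\max\{B_{ij},\gamma\}$. Passing from $B$ to $C$ raises each of the $n!$
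products in the permanent by at most $n\gamma$. Since $n\cdot n!\le n^n$, we get
$\per B\le\per C\le\per B+\tau\le(1+\tau)\per B$.
\end{proof}

\subsection{Minimizing the bound}

The next lemma is the standard analysis of the subgradient method
(see, for example, \cite[Section~3.1]{Bubeck}), with
Theorem~\ref{thm:oracle}(iii) in the role of convexity.

\begin{lemma}\label{lem:descent}
Some $t\in[T]$ satisfies $F_C(y^t)\le e^{8\tau n}\per C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bound}, there is a positive $y^*$ with
$F_C(y^*)\le e^{2\tau n}\per C$. Rescaling $y^*$ does not change $F_C(y^*)$, so
we may assume that $\max_jy_j^*=1$. Then $(Cy^*)_i\ge\gamma$ for all $i$, and
the term of the empty matching gives
\[
 \frac{(\delta\gamma)^n}{y_1^*\cdots y_n^*}\le F_C(y^*)\le e^{2\tau n}n!\le(en)^n.
\]
Using $\log x\le x-1$, together with $n\ge2$ and $\tau\le1/4$, we deduce that
\begin{equation}\label{eq:radius}
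 \norm{\log y^*}_2\le\sum_{j=1}^n\log\frac1{y_j^*}
 \le n\log\frac{e\,n^{n+1}}{\tau^3}
 \le n\Bigl(n^2+\frac3\tau\Bigr)\le\frac{n^3}{\tau}.
\end{equation}

Let $\lambda=\log b$, so that $\tau/(2n)\le\lambda\le\tau/n$, and let
$s^*=(\log y^*)/\lambda$. By Theorem~\ref{thm:oracle}(ii), the numbers $g_j^t+1$
are nonnegative and sum to $n$. Hence
$\norm{g^t}_2^2=\sum_j(g_j^t+1)^2-n\le n^2$. Summing the identity
\[
 2\langle g^t,s^t-s^*\rangle
 =\norm{s^t-s^*}_2^2-\norm{s^{t+1}-s^*}_2^2+\norm{g^t}_2^2
\]
over $t\in[T]$ shows that, for some $t$,
\[
 \langle g^t,s^t-s^*\rangle\le\frac{\norm{s^*}_2^2}{2T}+\frac{n^2}2
 \le\frac{\tau^2}{2\lambda^2}+\frac{n^2}{2},
\]
where the last step uses~\eqref{eq:radius} and the value of $T$. Since
$g^t_j\ge-1$, replacing $s^t$ by $\lfloor s^t\rfloor$ increases the left side by
at most $n\le n^2/2$. As $\log y^t=\lambda\lfloor s^t\rfloor$, it follows that
\[
 \langle g^t,\log y^t-\log y^*\rangle
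 \le\frac{\tau^2}{2\lambda}+\lambda n^2\le2\tau n.
\]
Theorem~\ref{thm:oracle}(iii) now gives
$F_C(y^t)\le e^{6\tau n}F_C(y^*)\le e^{8\tau n}\per C$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first line of Algorithm~\ref{alg:main} takes polynomial time and answers
exactly when $n\le1$ or $\per A=0$. In all other cases,
Theorem~\ref{thm:bound}, Theorem~\ref{thm:oracle}(i), and
Lemma~\ref{lem:descent} give
\[
 \per C\le\min_t\wh F(y^t)\le e^{9\tau n}\per C.
\]
Divide by $S$ and apply Lemma~\ref{lem:scale}. Since
$10\tau\le\varepsilon/2\le\log(1+\varepsilon)$, we obtain
\[
 \per A\le Q\le(1+\tau)e^{9\tau n}\per A\le e^{10\tau n}\per A
 \le(1+\varepsilon)^n\per A.
\]

\smallskip
\noindent\emph{Running time.}
We have $|g_j^t|\le n$, so $|s_j^t|\le nT$ throughout. Each floor and each power
of $b$ can thus be found with $O(nT)$ comparisons and arithmetic operations. The
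rest of a round takes $n^{O(m)}$ operations. There are
$T=n^{O(\log(1/\tau))}$ rounds, and $m=O(\tau^{-1}\log(1/\tau))$, so the total
is $n^{O(\varepsilon^{-1}\log(2/\varepsilon))}$.

\smallskip
\noindent\emph{Bit lengths.}
Let $A$ be rational. Then $S$ and the entries of $C$ have polynomial bit length
by Lemma~\ref{lem:scale}. So does every $y_j^t$, because it is a power of $b$
with an integer exponent of absolute value at most $nT$; in particular, bit
lengths do not compound from one round to the next. The values $\wh F(y^t)$ and
$g^t_j$ are given by formulas of size $n^{O(m)}$ in these numbers and $\tau$.
The value of such a formula, and of each subformula, has bit length at most a
constant times the size of the formula times the largest bit length of an input.
Finally, $s_j^t$ is a sum of at most $T$ such values. For fixed $\varepsilon$,
all numbers computed therefore have polynomial bit length.
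\end{proof}

\end{document}
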